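\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\hr}{\hat\rho}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}

\begin{document}

\title{Complete amplitude analysis of charmonium decays to two-baryon final state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong and electromagnetic amplitudes of $e^+e^-\to B\overline B$ near a narrow charmonium resonance are treated as arbitrary complex vectors in helicity space, with initial state radiation and energy spread included. Unless the two vectors are parallel, the spin density matrices at three beam energies determine them in closed form, up to one unobservable phase and without any flavor symmetry. The twofold ambiguity of line-shape fits then disappears. The correct solution is selected by the sign of $\im\tr(\rho_1\rho_2\rho_3)$, which requires no luminosity normalization. For generic amplitudes, two energies suffice if isospin is assumed. One energy suffices for the first-order $SU(3)$ parametrization of each kind of baryon pair, with all couplings complex. The numbers three, two and one are minimal.
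\end{abstract}
\maketitle

\section{Introduction}

The $J/\psi$ and $\psi'$ samples recorded by BESIII at BEPCII are now so large that the spins of the baryons in $e^+e^-\to B\overline B$ are measured along with their yields. These reactions are a main source of information on the relative phase between the strong and electromagnetic (EM) decay amplitudes. It is therefore important to know which measurements actually determine that phase.

Earlier determinations rest on flavor $SU(3)$~\cite{Haber,Zhu,Baldini}. Mo and Zhang~\cite{MZ} parametrized the three kinds of baryon pair, fitted the $J/\psi$ octet rates, and obtained $(-89.29\pm0.91)^\circ$ or $(90.71\pm0.93)^\circ$. To limit the number of unknowns they kept one amplitude per mode, five real couplings and a single phase. The scheme was extended to other modes in Refs.~\cite{MWZ}. Most recently, Alice \emph{et al.}~\cite{Alice} included both spin amplitudes and a $gg\gamma$ term in a model with fourteen real parameters. Their fit retains two minima, each accompanied by its complex conjugate. They point out that neither a line shape nor a spin analysis alone separates all the amplitudes.

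Energy scans avoid $SU(3)$ but have two solutions~\cite{multi}. BESIII finds $(107.9\pm24.9)^\circ$ or $(-107.6\pm24.3)^\circ$ for $J/\psi\to\Sigma^+\overline\Sigma{}^-$~\cite{BESSig}, and $(105.9\pm9.4)^\circ$ or $(-105.3\pm9.1)^\circ$ for $\psi'\to p\overline p$~\cite{BESp}.

In this paper the separation problem is solved with no assumption on phases. We show that the minimal number of beam energies is three without flavor symmetry, two with isospin, and one with the parametrization of Ref.~\cite{MZ}. We also give a rule that reads the sign of the phase directly from spin data.

That a second signal component can remove the ambiguity of phase retrieval is known in optics and signal processing~\cite{vector}. For a complete, unsmeared scan, uniqueness would be a special case of those results. What is added here is the exact solution from the fewest smeared measurements, the sign rule, and the two results with flavor symmetry. All results are analytic, and no fit is performed.

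\section{Analysis framework}

A vector state couples to a baryon pair through $n$ independent helicity amplitudes, with $n=4$, $2$ and $3$ for decuplet-decuplet, octet-octet and octet-decuplet pairs. We collect them in vectors of $\mathbb C^n$, normalized so that the squared norm gives the rate. The one-photon amplitude is $Y$. The rest of the resonant amplitude is $X$, called the strong amplitude; it includes any $gg\gamma$ contribution. As in Ref.~\cite{Alice}, the relative phase is
\begin{equation}
\phi=\arg(Y^\dagger X).
\end{equation}

We say that data \emph{determine} the amplitudes if every other set of amplitudes reproducing the data differs only by a common phase. \emph{Generic} means outside a proper real algebraic subset, hence with probability one. A bar on an amplitude denotes complex conjugation.

\subsection{Parametrization of flavor structure}

Table~\ref{tab} lists the amplitudes of Ref.~\cite{MZ} that will be used, with known kinematic factors divided out. Here each coupling $A,D',F',D,F$ is an arbitrary vector in $\mathbb C^n$, and the three kinds of final state have separate couplings. The octet sector thus has 19 observable real parameters instead of six. The table is needed only in Sec.~\ref{one}.

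\begin{table}[hbt]
\caption{\label{tab}Strong and EM amplitudes. Modes are labeled by their baryons, and $Q=0,\pm1$ is the charge.}
\begin{ruledtabular}
\begin{tabular}{lll}
Mode & $X$ & $Y$\\ \hline
$\Sigma^{*Q}$ & $A$ & $QD$\\
$\Xi^{*0}$, $\Xi^{*-}$ & $A+D'$ & $0$, $-D$\\ \hline
$p$, $n$ & $A-D'+F'$ & $D+F$, $-2D$\\
$\Sigma^{Q}$ & $A+2D'$ & $D+QF$\\
$\Xi^0$, $\Xi^-$ & $A-D'-F'$ & $-2D$, $D-F$\\
$\Lambda$ & $A-2D'$ & $-D$\\
$\Sigma^0\Lambda$ & $0$ & $\sqrt3D$\\ \hline
$\Sigma^{*0}\Lambda$ & $0$ & $-\sqrt3D$\\
$\Xi^{*0}\Xi^0$ & $D'$ & $-2D$\\
$\Xi^{*-}\Xi^-$ & $-D'$ & $0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Parametrization of spin structure}

Let $h$ be the total helicity amplitude and $\rho=\langle hh^\dagger\rangle$ its average over a data sample. With unpolarized beams, each element of the joint spin density matrix of the pair is an element of $\rho$ times a known function of the production angle~\cite{FK}. Measuring the rate and the joint spin state is therefore the same as measuring $\rho$.

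For an octet pair of mass $m_B$ we have $h\propto(G_M,\sqrt2\,m_BG_E/\sqrt s)$ and
\begin{equation}
\rho\propto\begin{pmatrix}1+\alpha_B&\bar\xi/\sqrt2\\ \xi/\sqrt2&(1-\alpha_B)/2\end{pmatrix}.
\end{equation}
The polar angle distribution gives $\alpha_B$, the single-baryon polarization gives $\im\xi$, and the spin correlation gives $\re\xi$. The usual expression $\xi=\sqrt{1-\alpha_B^2}\,e^{i\Delta\Phi}$ holds for a pure state. Here $|\xi|$ is left free.

Two algebraic facts will be used.

(i) If $u$ and $v$ are not parallel, then $uu^\dagger$, $vv^\dagger$ and $uv^\dagger+vu^\dagger$ determine them. The first two matrices leave one relative phase free. The third fixes it, because $uv^\dagger$ and $vu^\dagger$ are linearly independent.

(ii) On Hermitian $2\times2$ matrices, the bilinear form $\langle H,H'\rangle=\tr H\,\tr H'-\tr HH'$ is nondegenerate. With $[u,v]=\det(u,v)$ it satisfies $\langle uu^\dagger,vv^\dagger\rangle=|[u,v]|^2$.

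\section{Experimental measurement}

\subsection{Born section}

Adding the continuum to the two resonant amplitudes gives~\cite{MZ,Alice}
\begin{equation}
h=Y+R\,P,\qquad P=X+Y,\qquad R=\frac{k}{w+i},
\label{born}
\end{equation}
where $w=(s-M^2)/(M\Gamma_t)$ and $k=3\Gamma_{ee}/(\alpha\Gamma_t)$. The resonance parameters are taken as known. As in those references, $X$ and $Y$ are constant across the resonance region, apart from a known common factor. The function $R$ runs over the circle
\begin{equation}
|R|^2=-k\,\im R,
\label{circle}
\end{equation}
which includes $R=0$ at $w=\pm\infty$. We assume $Y\neq0$ for the mode under study and write
\begin{gather}
e=|Y|^2,\qquad a+ib=Y^\dagger P,\nonumber\\
\cD=|X|^2|Y|^2-|Y^\dagger X|^2=e|P|^2-a^2-b^2.
\end{gather}
Thus $b=|Y^\dagger X|\sin\phi$, and $\cD=0$ exactly when $X$ and $Y$ are parallel.

\subsection{Observed section}

At nominal energy $W$, initial state radiation~\cite{KF}, energy spread and the smooth common factors define a known positive weight in $w$. We normalize it to a probability measure $\nu_W$, and use the same measure for modes that are analyzed together. Put $f(W)=\int R\,d\nu_W$. Equation~(\ref{circle}) gives $\int|R|^2d\nu_W=-k\,\im f$. Hence all these effects enter through the single number $f$:
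\begin{equation}
\rho(W)=C_0+C_1\,\re f+C_2\,\im f,
\label{rho}
\end{equation}
where
\begin{gather}
C_0=YY^\dagger,\qquad C_1=PY^\dagger+YP^\dagger,\nonumber\\
C_2=i(PY^\dagger-YP^\dagger)-kPP^\dagger .
\end{gather}
The point $f$ lies strictly inside the circle whenever there is any smearing.

The cross section is proportional to
\begin{equation}
\tr\rho=e+2a\,\re f-kc\,\im f,\quad c=|P|^2+\frac{2b}{k}.
\end{equation}
A line shape therefore measures $e$, $a$ and $c$. Eliminating $|P|^2$ gives
\begin{equation}
\Big(b+\frac ek\Big)^2+\cD=\delta^2\equiv ec-a^2+\frac{e^2}{k^2}.
\label{line}
\end{equation}
An equivalent relation is obtained in Ref.~\cite{Alice}. The two solutions of a one-amplitude fit are $b=-e/k\pm\delta$. For $n\ge2$, every value between them gives the same line shape. If the two solutions have opposite signs, as in Refs.~\cite{BESSig,BESp}, this range includes $\sin\phi=0$.

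Partial spin information does not settle the sign either. The mirror transformation
\begin{equation}
Y\to\bar Y,\qquad P\to\bar P-2i\bar Y/k
\label{mirror}
\end{equation}
conjugates $(w+i)h$. It thus sends $\rho$ to $\bar\rho$ at every energy, and it reverses $b+e/k$. For $n=2$ it may be followed by the unitary matrix $\mathrm{diag}(1,-1)$, and then only $\re\xi$ changes sign. So the rate and $\alpha_B$, together with just one of $\re\xi$ and $\im\xi$, cannot exclude the mirror solution at any number of energies.

\subsection{Phase from three energies}

Let $\rho_i$ and $f_i$ refer to three energies $W_i$, and define
\begin{equation}
\cA=\det\begin{pmatrix}1&\re f_1&\im f_1\\1&\re f_2&\im f_2\\1&\re f_3&\im f_3\end{pmatrix}.
\end{equation}
This number does not depend on the amplitudes. If $\cA\neq0$, the three linear equations~(\ref{rho}) give $C_0$, $C_1$ and $C_2$.

The matrix $C_0$ gives $Y$ up to a phase, which we fix. Put $y=Y/\sqrt e$ and $P=p\,y+P_\perp$ with $y^\dagger P_\perp=0$, so that $\cD=e|P_\perp|^2$ and $b=\sqrt e\,\im p$. Direct multiplication gives
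\begin{align}
C_1y&=\sqrt e\,(2\,\re p\;y+P_\perp),\label{c1}\\
P_\perp^\dagger C_2\,y&=|P_\perp|^2\,(i\sqrt e-k\bar p).\label{c2}
\end{align}
For $\cD>0$ the solution is therefore unique:
\begin{gather}
P_\perp=\frac{(1-yy^\dagger)C_1y}{\sqrt e},\qquad
\bar p=\frac{i\sqrt e}{k}-\frac{P_\perp^\dagger C_2\,y}{k|P_\perp|^2},\nonumber\\
X=p\,y+P_\perp-Y.
\label{sol}
\end{gather}
For $\cD=0$, Eq.~(\ref{c1}) forces $P_\perp=0$ in every solution. Then $\rho=(\tr\rho)\,yy^\dagger$, and exactly the solutions $b=-e/k\pm\delta$ remain.

Now suppose that only two energies are available, with $f_1\ne f_2$. The straight line through $f_1$ and $f_2$ meets the circle~(\ref{circle}) at two points $R_a\neq R_b$. Equation~(\ref{rho}) is affine in $f$ and equals $hh^\dagger$ on the circle. Hence $\rho_1$ and $\rho_2$ are related by a known invertible linear map to
\begin{equation}
h_ah_a^\dagger\ \text{ and }\ h_bh_b^\dagger,\qquad h_{a,b}=Y+R_{a,b}P.
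\label{chord}
\end{equation}
Two smeared measurements are thus exactly equivalent to two monochromatic ones. If $\cD>0$, both vectors are nonzero. Changing the phase of $h_b$ at fixed $h_a$ then gives a continuous family of inequivalent solutions. If $f_1=f_2$, the same holds with any line through that point.

\result{1}{Let $\cA\neq0$. If $X$ and $Y$ are not parallel, the matrices $\rho_1,\rho_2,\rho_3$ determine them through Eq.~(\ref{sol}), and no two energies do so. If they are parallel, exactly the solutions $b=-e/k\pm\delta$ remain, however many energies are added.}

Uniqueness does not depend on the precise form of $R(s)$. For any known $R$, we have $\rho_i=(Y,P)\,\mathcal G_i\,(Y,P)^\dagger$ with known Hermitian $2\times2$ matrices $\mathcal G_i$. Suppose that these are linearly independent, $\mathcal G_1$ is positive definite, and $\cD>0$. Any other solution spans the range of $\rho_1$, so it equals $(Y,P)S$ with $S\mathcal G_iS^\dagger=\mathcal G_i$. In a basis where $\mathcal G_1=1$, the matrix $S$ is unitary and commutes with three independent Hermitian matrices. It is therefore a phase. This covers the additional factor $\sqrt s/M$ in the $R$ of Ref.~\cite{MZ}.

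\subsection{Sign of the phase}

The choice between mirror solutions can be made without the full reconstruction. From Eqs.~(\ref{c1}) and (\ref{c2}), and because $y^\dagger C_2y$ is real,
\begin{equation}
\im\tr(C_0C_1C_2)=e\,\im\big[(C_1y)^\dagger C_2y\big]=\cD\,(e+kb).
\end{equation}
On Hermitian matrices, the imaginary part of the trace of a triple product is trilinear and alternating. Equation~(\ref{rho}) then gives
\begin{equation}
\im\tr(\rho_1\rho_2\rho_3)=k\,\cA\,\cD\,\Big(b+\frac ek\Big).
\label{barg}
\end{equation}
The trace on the left is a Bargmann invariant~\cite{Bargmann}. For $n=2$ its imaginary part is a positive multiple of the triple product of the three Bloch vectors.

The number $\cA$ can be computed for any radiator. For the standard narrow-resonance weight, its sign follows from the order of the energies alone, as we now show. In this weight, radiation lowers $w$ by an amount $\ell$ with density $\beta\ell^{\beta-1}/U^\beta$ on $0<\ell<U$, where $0<\beta<1$. The result is folded with a Gaussian $g$ of any fixed width. The cutoff $U=x_mM/\Gamma_t$ is large: it is about $7\times10^3$ for the $J/\psi$ with the energy-loss cut $x_m=0.2$.

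As $U\to\infty$, dominated convergence gives $U^\beta f/(\beta k)\to g*K$, where
\begin{equation}
K(w)=\int_0^\infty\!\frac{\ell^{\beta-1}\,d\ell}{w-\ell+i}=-\frac{\pi\,(-w-i)^{\beta-1}}{\sin\pi\beta}.
\end{equation}
Write $\arg(-w-i)=-\theta$, so that $\theta$ increases from $0$ to $\pi$ with $w$. Then $K'\neq0$ and
\begin{equation}
\arg K'(w)=\pi+(2-\beta)\theta .
\end{equation}
The tangent turns counterclockwise through less than $2\pi$.

Consequently, the projection of $K$ on any direction has at most two critical points, and it tends to zero at both ends. Such a function cannot take a value three times. If it did, the first and third points would lie on outer branches that are both increasing or both decreasing. One of these branches has positive values and the other has negative values, which is a contradiction.

No three points of the curve $K$ are therefore collinear. Let $\cA_K(t_1,t_2,t_3)$ be the determinant $\cA$ formed from the points $K(t_j)$. It has no zero on the connected set $t_1<t_2<t_3$. It is positive for nearby points, since the tangent turns counterclockwise, so it is positive throughout.

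The composition formula for determinants~\cite{Karlin} gives
\begin{equation}
\cA_{g*K}=\!\!\int\limits_{t_1<t_2<t_3}\!\!\det[g(w_i-t_j)]\;\cA_K(t_1,t_2,t_3)\,d^3t .
\end{equation}
The Gaussian kernel is strictly totally positive~\cite{Karlin}, which means that $\det[g(w_i-t_j)]>0$ for increasing $w_i$ and $t_j$. Hence $\cA_{g*K}>0$.

\result{2}{Equation~(\ref{barg}) holds for every weight. For the narrow-resonance weight and any $W_1<W_2<W_3$, one has $\cA>0$ for all sufficiently large $U$. For nonparallel amplitudes, $b+e/k$ then has the sign of $\im\tr(\rho_1\rho_2\rho_3)$.}

When the two mirror solutions have opposite signs of $b$, this is the sign of $\sin\phi$. The rule is unchanged if each $\rho_i$ is multiplied by a positive number, so normalized angular distributions suffice. In the stated limit it needs neither the value of the energy spread nor an absolute energy calibration.

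\subsection{Phase from two energies}

Isospin partners can be used to isolate the strong amplitude, as is familiar from kaon pairs~\cite{Suzuki}. Let two modes $j=1,2$, such as $\Xi^0$ and $\Xi^-$, share $X$ while $Y_1$ and $Y_2$ are arbitrary. Eliminating $Y_j$ from Eq.~(\ref{chord}) gives $X=u_j+v_j$, where
\begin{equation}
u_j=\frac{1+R_b}{R_a-R_b}\,h_{a,j},\qquad v_j=\frac{1+R_a}{R_b-R_a}\,h_{b,j}.
\end{equation}
The coefficients are nonzero, since $-1$ is not on the circle. The data give each of these four vectors up to a phase.

Assume that the four measured matrices are linearly independent. Then so are $u_ju_j^\dagger$ and $v_jv_j^\dagger$, and each pair $u_j,v_j$ spans a plane. If the two planes differ, they intersect in the line through $X$, which fixes the direction of $X$. If they coincide, as they must for $n=2$, we work in that plane. Every solution obeys
\begin{equation}
\langle XX^\dagger,u_ju_j^\dagger\rangle=\langle XX^\dagger,v_jv_j^\dagger\rangle=\langle u_ju_j^\dagger,v_jv_j^\dagger\rangle .
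\label{iso}
\end{equation}
By fact (ii), these four linear equations fix $XX^\dagger$.

In both cases, any other solution has strong amplitude $\lambda X$. Since $u_j$ and $v_j$ are independent, all four unknown phases equal $\lambda$, so the solution is the same. The independence assumption is generic. It holds, for example, when the four vectors point along $(1,0)$, $(0,1)$, $(1,1)$ and $(1,i)$, and these directions are compatible with $u_1+v_1=u_2+v_2$.

\result{3}{Let two modes share their strong amplitude, and let both be measured at two energies with $f_1\neq f_2$. If the four matrices are linearly independent, as they are generically, they determine $X$, $Y_1$ and $Y_2$.}

One sample on the peak and one in the continuum are thus enough, with no scan.

\subsection{Phase from one energy}\label{one}

At a single energy put $q=-k\,\im f$ and
\begin{equation}
\tau=1+\frac{\bar f}{q},\qquad \mu=\frac{q-|f|^2}{|q+f|^2}.
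\end{equation}
Here $\tau\neq0$ because $\im f<0$. Also $\mu>0$, because $q-|f|^2$ is the variance of $R$. We absorb the known factor $\tau$ into $Y$, and hence into $D$ and $F$. Completing the square in Eq.~(\ref{rho}) gives two exact forms of $\hr=\rho/q$:
\begin{align}
\hr&=TT^\dagger+\mu YY^\dagger,& T&=X+Y,\label{T}\\
(1+\mu)\hr&=uu^\dagger+\mu XX^\dagger,& u&=X+(1+\mu)Y.\label{u}
\end{align}

Isospin alone is now insufficient. Multiply $u$ by the same phase $e^{i\vartheta}$ for all members of an isospin multiplet, keeping $X$ fixed. The data do not change, while
$$Y_j\to e^{i\vartheta}Y_j+(e^{i\vartheta}-1)X/(1+\mu).$$
The added term is isoscalar, so the new photon amplitudes are equally allowed. We therefore turn to Table~\ref{tab}.

\subsubsection{Decuplet-decuplet final state}

With $B=A+D'$, Eq.~(\ref{T}) gives $\hr_{\Sigma^{*0}}=AA^\dagger$, $\hr_{\Xi^{*0}}=BB^\dagger$, and
\begin{align*}
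\hr_{\Sigma^{*+}}+\hr_{\Sigma^{*-}}-2\hr_{\Sigma^{*0}}&=2(1+\mu)DD^\dagger,\\
\hr_{\Sigma^{*+}}-\hr_{\Sigma^{*-}}&=2(AD^\dagger+DA^\dagger),\\
\hr_{\Xi^{*-}}-\hr_{\Xi^{*0}}&=(1+\mu)DD^\dagger-BD^\dagger-DB^\dagger .
\end{align*}
By fact (i), these five modes determine $A$, $D'$ and $D$ if neither $A$ nor $B$ is parallel to $D$.

\subsubsection{Octet-octet final state}

We use $\rho$ for the six modes $\Sigma^0\Lambda$, $\Sigma^0$, $\Xi^0$, $\Lambda$, $\Sigma^+$ and $\Xi^-$, whose spins are analyzed by their decays. For the proton we use only the diagonal of $\rho$, that is, the rate and $\alpha_B$.

The matrix $\hr_{\Sigma^0\Lambda}=3(1+\mu)DD^\dagger$ gives $D$, whose phase we fix. Equation~(\ref{T}) then gives $Z=T_{\Sigma^0}$, $V=T_{\Xi^0}$ and $L=T_\Lambda$, each up to a phase. For the charged modes, Eq.~(\ref{u}) reads
\begin{align}
H_+&\equiv(1+\mu)\hr_{\Sigma^+}=uu^\dagger+\mu(Z-D)(Z-D)^\dagger,\nonumber\\
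H_-&\equiv(1+\mu)\hr_{\Xi^-}=vv^\dagger+\mu(V+2D)(V+2D)^\dagger,
\label{H}
\end{align}
where $u=Z+\mu D+(1+\mu)F$ and
\begin{equation}
u+v=Z+V+(3+2\mu)D.
\label{sum}
\end{equation}
The vectors $D,Z,V,L,u$ are linear coordinates on the space of couplings. Generically $H_\pm$ are invertible and $[u,v]\neq0$.

Consider another solution, containing $zZ$, $z'V$, $\tilde u$ and $\tilde v$ with $|z|=|z'|=1$. The matrix $\tilde u\tilde u^\dagger=H_+-\mu(zZ-D)(zZ-D)^\dagger$ is singular, so
$$(zZ-D)^\dagger H_+^{-1}(zZ-D)=1/\mu .$$
The same equation holds for $z=1$. Subtracting gives $\re(z\eta_+)=\re\eta_+$, with $\eta_+=D^\dagger H_+^{-1}Z$. The matrix $H_-$ is treated in the same way, with $\eta_-=D^\dagger H_-^{-1}V$. For $\eta_\pm\neq0$ it follows that
\begin{equation}
z\in\{1,\bar\eta_+/\eta_+\},\qquad z'\in\{1,\bar\eta_-/\eta_-\}.
\end{equation}

Three false branches must be excluded. Put $r=zZ+z'V+(3+2\mu)D$. Equation~(\ref{sum}) requires $r=\tilde u+\tilde v$, and hence
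\begin{equation}
G\equiv\langle rr^\dagger-\tilde v\tilde v^\dagger,\ \tilde u\tilde u^\dagger\rangle=0 .
\end{equation}
On each branch, $G$ is a rational function of the real and imaginary parts of the couplings. It suffices to show that it does not vanish identically.

Take $Z=(1,0)$, $V=(0,1)$, $u=(2,3)$ and $D=\epsilon D_0$ with $\epsilon\to0^+$. Then $v\to(-1,-2)$ and $H_\pm$ have invertible limits. Also $\tilde u\tilde u^\dagger-uu^\dagger$ and $\tilde v\tilde v^\dagger-vv^\dagger$ tend to zero. Therefore
\begin{equation}
G\to|3z-2z'|^2-1=12\,[1-\re(z\bar z')].
\label{limit}
\end{equation}
In the limit, $H_+^{-1}Z$ is orthogonal to $u$ and $H_-^{-1}V$ is orthogonal to $v$. This is because $\mathsf M^\dagger(\mathsf M\mathsf M^\dagger)^{-1}\mathsf M=1$ for any invertible matrix $\mathsf M$, applied to $(u,\sqrt\mu Z)$ and $(v,\sqrt\mu V)$. The two vectors are thus independent, and $D_0$ can be chosen so that $\eta_\pm/\epsilon\to e^{\pm i\pi/4}$.

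The false branches then tend to $(z,z')=(-i,1)$, $(1,i)$ and $(-i,i)$. The limit~(\ref{limit}) is nonzero on all three, for every $\mu>0$.

Generically, therefore, $z=z'=1$. Then $\tilde u$ and $\tilde v$ equal $u$ and $v$ up to phases. Since $[u,v]\neq0$, Eq.~(\ref{sum}) forces both phases to be $1$. This fixes $F$.

Only the phase of $L$ remains. Table~\ref{tab} gives
\begin{equation}
T_p=\tfrac32L+J,\qquad J=\tfrac12Z-V+F .
\end{equation}
The diagonal of $\hr_p$ gives $\re(L_1\bar J_1)$ and $\re(L_2\bar J_2)$. These fix the phase of $L$ provided $\im(L_1\bar J_1\bar L_2J_2)\neq0$, which is generic. All five couplings are now determined.

This proof uses the depolarization of the charged modes, which is small on the peak. With more spin data that effect is not needed. Suppose $\rho$ is also known for $\Sigma^-$, $p$ and $n$. Then $N=T_n$ is known up to a phase, and so is $F$, from
$$\hr_{\Sigma^+}+\hr_{\Sigma^-}-2\hr_{\Sigma^0}=2(1+\mu)FF^\dagger .$$
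Moreover,
\begin{align*}
\langle\hr_p,NN^\dagger\rangle&=|[N,3D+F]|^2+\mu|[N,D+F]|^2,\\
\langle\hr_{\Xi^-},VV^\dagger\rangle&=|[V,3D-F]|^2+\mu|[V,D-F]|^2 .
\end{align*}
These equations give the real parts of $[N,D]\overline{[N,F]}$ and $[V,D]\overline{[V,F]}$. They fix the relative phase of $D$ and $F$ whenever these two numbers are independent over the reals. Fact (i), applied to $\hr_p$, $\hr_{\Xi^-}$ and $\hr_{\Sigma^+}$, then generically fixes the phases of $N$, $V$ and $Z$. This second solution remains valid at $\mu=0$.

\subsubsection{Octet-decuplet final state}

Here $\hr_{\Sigma^{*0}\Lambda}=3(1+\mu)DD^\dagger$, $\hr_{\Xi^{*-}\Xi^-}=D'D'^\dagger$, and
$$\hr_{\Xi^{*0}\Xi^0}=D'D'^\dagger-2(D'D^\dagger+DD'^\dagger)+4(1+\mu)DD^\dagger .$$
By fact (i), these three modes determine $D$ and $D'$ unless the two are parallel.

\result{4}{At one beam energy, with any nonzero smearing, the data listed above generically determine all complex couplings of Table~\ref{tab} for each kind of baryon pair. In the octet sector, six hyperon modes and the proton rate and polar angle distribution suffice. With isospin alone, one energy is not enough.}

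In the octet sector, $D$, $F$ and the strong amplitudes of $\Sigma$ and $\Xi$ were obtained without any relation among the strong amplitudes of different isospin multiplets. That part of the result holds for arbitrary strange-quark mass breaking in $X$.

\subsection{Comment}

Results 1 and 2 use only Eq.~(\ref{born}) and the weight $\nu_W$. They allow any $SU(3)$ breaking, isospin breaking and $gg\gamma$ amplitude. Result 3 neglects isospin breaking in $X$. Result 4 shares the flavor assumptions of Ref.~\cite{MZ}, so it does not include the free $gg\gamma$ ratios of Ref.~\cite{Alice}.

Existing data indicate that the amplitudes are not always parallel. If $\Sigma^+$ and $\Sigma^0$ shared $X$ and both had $\cD=0$, they would have the same $\alpha_B$. The $J/\psi$ values compiled in Ref.~\cite{Alice} are $-0.5080\pm0.0072$ and $-0.4133\pm0.0085$, more than eight standard deviations apart.

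These are statements of uniqueness, and the luminosity needed for a given precision has not been studied. Two estimates indicate the scales. First, Eq.~(\ref{T}) implies $\det\rho/(\tr\rho)^2\le e/\tr\rho$ for $n=2$. The depolarization is thus bounded by the continuum fraction, which is about $3\times10^{-3}$ on the $J/\psi$ peak for $\Sigma^+$~\cite{BESSig}.

Second, a natural third energy, besides the peak and the continuum, is one where the two terms of $h$ are comparable. This means $|W-M|\approx(3\Gamma_{ee}/2\alpha)|P|/|Y|$. For the $\psi'$, with the amplitude ratio of about 16 found for the proton~\cite{BESp}, the distance is about 8~MeV. BESIII has already performed hyperon polarization analyses between 3.68 and 3.71~GeV~\cite{BESpol}.

\section{Summary}

The strong and EM helicity amplitudes of charmonium decays to baryon pairs can be separated uniquely, without real couplings or universal phases. Radiation and energy spread enter through one complex number per beam energy. Three energies give a closed solution with no flavor symmetry, provided the amplitudes are not parallel. The handedness of the three spin states selects between the mirror solutions that line-shape fits cannot distinguish.

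For generic amplitudes, isospin reduces the number of energies to two and the first-order $SU(3)$ parametrization reduces it to one. None of these numbers can be lowered under the same assumptions. The restriction to real couplings and one phase in Ref.~\cite{MZ} can therefore be dropped, and tested, once spin observables are included.

\end{document}
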